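# Dimension adaptivity without saturation: an analysis of greedy sparse interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension-adaptive sparse grid algorithm enlarges its index set by the candidate with the largest hierarchical surplus. Cohen and DeVore asked under which assumptions it converges, and when its rate is comparable to that of best $n$-term approximation. We answer this for the affine diffusion equation with infinitely many parameters by an average case analysis with respect to the load. If the coefficient functions overlap, the unmodified algorithm converges for almost every load, and we obtain explicit algebraic rates. For small fluctuations and almost every load in $H^{-1}$ it attains the best $n$-term rate. For large fluctuations the answer is negative: in a standard example with ellipticity margin $\delta$, the convergence exponent is of exact order $\sqrt\delta$ for every nonzero load. Without overlap, convergence can fail altogether.

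## 1 Introduction

We study the standard model of a differential equation with infinitely many parameters,
$$
-\operatorname{div}\big(a(y)\nabla u(y)\big)=f\ \text{ in }D,\qquad u(y)|_{\partial D}=0,\qquad a(y)=\bar a+\sum_{j\ge1}y_j\psi_j, \tag{1.1}
$$
where $y\in U:=[-1,1]^{\mathbb N}$. The map $y\mapsto u(y)$ is approximated by a sparse polynomial interpolant
$$
I_\Lambda u=\sum_{\nu\in\Lambda}\Delta_\nu u .
$$
The hierarchical surplus $\Delta_\nu u$ is the change of the interpolant when the multi-index $\nu$ is added to $\Lambda$.

The usual way of choosing $\Lambda$ goes back to Gerstner and Griebel (2003) and Hegland (2003), and was formulated for (1.1) by Chkifa, Cohen and Schwab (2014). Among the neighbours of the current set, one adds the index for which $\|\Delta_\nu u\|$ is largest. This greedy rule needs only a solver for (1.1) and no information on the smoothness or anisotropy of $u$. Its benchmark is the following result of Chkifa, Cohen and Schwab (2014), whose exponent is known as the best $n$-term rate.

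**Theorem 1.1.** *Let (1.1) be uniformly elliptic, let $(\|\psi_j\|_\infty)\in\ell^p$ with $p<1$, and let the univariate Lebesgue constants grow at most polynomially. Then there are nested downward closed sets of cardinality $n$ for which the uniform interpolation error is $O(n^{-(1/p-1)})$.*

These sets are not the ones found by the greedy rule. A single surplus that happens to vanish can hide all indices behind it, so the rule need not converge. A variant therefore takes the oldest neighbour at every second step. For these algorithms, Cohen and DeVore (2015) pose the open problem of finding assumptions that ensure convergence and, above all, a rate comparable to the best $n$-term rate. The problem is restated by Cohen and Migliorati (2018, Section 5.2).

Our main point is that surpluses can be too small for two different reasons. They can be small by accident, and we show that for overlapping $\psi_j$ such accidents are harmless for almost every load $f$. They can also be small systematically, because they are computed with all inactive parameters frozen. For small fluctuations this second effect does not change the rate $1/p-1$. For large fluctuations it can make the exponent of both algorithms arbitrarily small, whatever the nonzero load.

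Earlier convergence proofs either change the algorithm or assume that its indicators control the error. Chkifa, Cohen, DeVore and Schwab (2013) obtain the benchmark rate for an adaptive Taylor method, which uses the structure of the equation. Guignard and Nobile (2018) replace the surpluses by a residual estimator. Convergence of methods based on that estimator was proved for finitely many parameters by Eigel, Ernst, Sprungk and Tamellini (2022) and, with rates, by Feischl and Scaglioni (2021). Eigel et al. (2022) also prove convergence of the original rule under the hypothesis that the surpluses form a reliable error estimator. Bespalov and Savinov (2024) treat hierarchical indicators and pass to the true error by a saturation assumption. We make neither hypothesis. Instead we use Gaussian lower tail bounds to show that differences of consecutive approximations are rarely too small, a technique that Bauer and Reiß (2008) used for the quasi-optimality criterion in inverse problems.

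Section 2 fixes the setting, and Section 3 states the convergence results. In Section 4 we apply them to model problems, which also show that smallness, overlap and the exclusion of exceptional loads cannot be dropped. Section 5 lists what remains open, and the proofs are collected in Section 6.

## 2 The framework

### 2.1 Solutions and interpolants

Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain, $V=H^1_0(D)$ with $\|v\|_V=\|\nabla v\|_{L^2}$, and $V'=H^{-1}(D)$. We write $u(y)=R(y)f$ for the weak solution of (1.1).

We fix distinct nodes $t_0,t_1,\ldots\in[-1,1]$ and denote by $I_k$ polynomial interpolation at $t_0,\ldots,t_k$. Throughout, its Lebesgue constant is assumed to be $O((1+k)^\lambda)$ for some $\lambda\ge0$. This holds for Leja points (Andrievskii and Nazarov 2022) and for real projections of Leja points of the disk (Calvi and Phung 2012).

Let $\mathcal F$ be the set of finitely supported sequences in $\mathbb N_0$, ordered componentwise, with unit vectors $e_j$. For $\nu\in\mathcal F$ and a sequence $w$ we write
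$$
|\nu|=\sum_j\nu_j,\qquad M_\nu=\frac{|\nu|!}{\nu!},\qquad w^\nu=\prod_jw_j^{\nu_j},\qquad j(\nu)=\max\{j:\nu_j>0\},
$$
with $j(0)=0$. Put $\Delta_k=I_k-I_{k-1}$, $I_{-1}=0$, and $\Delta_\nu=\bigotimes_j\Delta_{\nu_j}$. Newton's formula gives
$$
\Delta_\nu v(y)=v[\nu]\prod_j\prod_{i<\nu_j}(y_j-t_i),
$$
where $v[\nu]$ is the divided difference at $t_0,\ldots,t_{\nu_j}$ in each variable $y_j$. In particular, variables with $\nu_j=0$ are frozen at $t_0$. By the Hermite–Genocchi formula,
$$
v[\nu]=\int_U\frac{\partial^\nu v}{\nu!}\,d\pi_\nu \tag{2.1}
$$
with a probability measure $\pi_\nu$ that depends only on the nodes. A monic polynomial of degree $k$ has maximum norm at least $2^{-k}$ on $[-1,1]$. Hence the size of the surplus satisfies
$$
c_\nu:=\sup_{y\in U}\|\Delta_\nu u(y)\|_V\ \ge\ 2^{-|\nu|}\,\|u[\nu]\|_V . \tag{2.2}
$$

### 2.2 Assumptions

Set $\varphi_j=\psi_j/\bar a$ and $b_j=\|\varphi_j\|_\infty$. The first assumption is that of Theorem 1.1.

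**Assumption 2.1** (ellipticity, decay). The coefficients are real, $\bar a\in L^\infty(D)$ and $\operatorname{ess\,inf}\bar a>0$. For some $\delta,p\in(0,1)$ we have $\sum_j|\varphi_j|\le1-\delta$ almost everywhere and $(b_j)\in\ell^p$.

**Assumption 2.2** (overlap). There are a compact set $E\subset D$ of positive measure and a nonincreasing sequence $\beta_j>0$ such that
$$
\frac1{|E|}\int_E\log|\varphi_j|\,dx\ \ge\ \log\beta_j,\qquad j\ge1 .
$$

Note that $\beta_j\le b_j<1$. The last assumption is needed only for rates with smooth loads.

**Assumption 2.3** (Lipschitz coefficients). We have $\bar a,\psi_j\in W^{1,\infty}(D)$ and $\sum_j\|\nabla\psi_j\|_\infty<\infty$. We fix a nondecreasing sequence
$$
\theta_j\ \ge\ \frac{11\max(b_j,\|\nabla\psi_j\|_\infty)}{\delta\beta_j}
$$
such that $\sum_j\theta_j^{-t}<\infty$ for some $t>0$.

**Example 2.4.** Let $D=(0,1)^d$, $\bar a=1$ and
$$
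\psi_j(x)=Aj^{-\alpha}\prod_{i=1}^d\cos(\pi k_{j,i}x_i),\qquad \alpha>1,\quad 0<A<1/\zeta(\alpha),
$$
where $(k_j)$ enumerates $\mathbb N_0^d$ by nondecreasing length and $\zeta$ is the Riemann zeta function. Assumption 2.1 holds for every $p\in(1/\alpha,1)$. The mean of $\log|\cos(\pi kt)|$ over $[\frac14,\frac34]$ is bounded below uniformly in $k\in\mathbb N_0$. So Assumption 2.2 holds with $\beta_j=\kappa b_j$, where $\kappa>0$ depends only on $d$. If $\alpha>1+1/d$, Assumption 2.3 holds with $\theta_j=C_d\,j^{1/d}/\delta$.

### 2.3 Choosing the index set

A set $\Lambda\subset\mathcal F$ is downward closed if $\mu\le\nu\in\Lambda$ implies $\mu\in\Lambda$. For a finite set of this kind let $j(\Lambda)=\max_{\nu\in\Lambda}j(\nu)$. Its *candidates*, also called anchored neighbours, form the finite set
$$
\mathcal N(\Lambda)=\{\nu\notin\Lambda:\ \Lambda\cup\{\nu\}\text{ is downward closed},\ j(\nu)\le j(\Lambda)+1\}.
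$$

**Definition 2.5** (Chkifa, Cohen and Schwab 2014; Cohen and DeVore 2015). Let $\Lambda_1=\{0\}$. At step $n\ge2$, the set $\Lambda_n$ is obtained by adding one element of $\mathcal N(\Lambda_{n-1})$.

- The *greedy rule* takes a candidate with maximal $c_\nu$.
- The *alternating rule* does so for even $n$. For odd $n$ it takes an index that has been a candidate for the longest time.

Ties are broken arbitrarily. The error is
$$
\mathrm{err}_n=\sup_{y\in U}\|u(y)-I_{\Lambda_n}u(y)\|_V .
$$

Each $\Lambda_n$ contains $e_1,\ldots,e_{j(\Lambda_n)}$, and a candidate remains one until it is selected. As in the question of Cohen and DeVore, rates refer to $n=\#\Lambda_n$. Evaluating all candidates takes $O(n^2)$ solves.

**Definition 2.6.** Let $X=V'$ or $X=H^k(D)$. A property holds for *almost every* $f\in X$ if there is a centred Gaussian random element $G$ of $X$ such that, for **every** $f_0\in X$, it holds almost surely for $f=f_0+G$.

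The conditions on $f$ that we shall verify define Borel sets which are invariant under nonzero scaling. Hence $G$ may be replaced by $\varepsilon G$ for any $\varepsilon>0$, as in smoothed analysis (Spielman and Teng 2004). The good loads are then prevalent in the sense of Christensen (1972) and Hunt, Sauer and Yorke (1992). The law of $G$ may depend on the coefficients, but it plays no role in the algorithm.

### 2.4 Intuition for the proof

Before $\nu$ can be selected, the algorithm has to pass through all its predecessors. What decides whether $\nu$ is reached in time is therefore the smallest surplus on the way. Analyticity bounds surpluses from above, and the difficulty is to bound them from below.

For the function $1/a(x,y)$ at a fixed point $x$ this is easy. Each derivative with respect to $y$ has constant sign, so there is no cancellation in (2.1). The derivatives of $R(y)$, in contrast, are sums of noncommuting products, which can cancel. On rapidly oscillating loads, however, $R(y)$ acts essentially as division by $a(y)$.

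A random load contains many such oscillating components, and it is unlikely that the rest of the load cancels all of them. Moreover, one group of components serves any prescribed finite set of indices simultaneously. For this reason the union bound over all indices costs nothing in the exponent when $X=V'$.

## 3 The mathematical analysis

We first reduce the error to one series, and then show that this series is finite for almost every load. All proofs are given in Section 6.

### 3.1 Error bounds for a fixed load

Let $C_\nu$ be the supremum of $c_\nu$ over $\|f\|_{V'}\le1$, and let $J(\rho)=(\rho+\rho^{-1})/2$. The next lemma is a weighted form of the summability results of Cohen, DeVore and Schwab (2011) and Chkifa, Cohen and Schwab (2015), and we prove it by their method.

**Lemma 3.1.** *Let Assumption 2.1 hold. Let $r\in(0,1]$ and $w_j\ge1$ satisfy*
$$
(w_jb_j)\in\ell^r,\qquad \operatorname*{ess\,sup}_D\sum_jJ(w_j)|\varphi_j|<1 .
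$$
*Then $(w^\nu C_\nu)\in\ell^r(\mathcal F)$. In particular $(C_\nu)\in\ell^p$, and $u=\sum_\nu\Delta_\nu u$ uniformly on $U$.*

For $\nu\ne0$ define the predecessors and the smallest surplus among them by
$$
P(\nu)=\{\mu:0\ne\mu\le\nu\}\cup\{e_1,\ldots,e_{j(\nu)}\},\qquad \underline c_\nu=\min_{\mu\in P(\nu)}c_\mu .
$$
For $q>0$ put
$$
S_q(f)=\sum_{\nu\ne0}c_\nu\,\underline c_\nu^{\,-q},
$$
with $S_q(f)=\infty$ if $c_\nu=0$ for some $\nu\neq0$.

**Lemma 3.2.** *Let Assumption 2.1 hold. For both rules, all $n\ge2$ and all $\nu\notin\Lambda_n$,*
$$
\underline c_\nu\le\tau_n:=(3/n)^{1/p}\,\|(c_\mu)\|_{\ell^p}.
$$
*If $c_\nu>0$ for all $\nu\ne0$, then $\mathrm{err}_n\to0$. If $S_q(f)<\infty$, then $\mathrm{err}_n\le S_q(f)\,\tau_n^q$.*

### 3.2 Main result

Fix $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $E$. We set
$$
g_K=-\partial_{x_1}\big(\chi\cos(Kx_1)\big),\qquad \sigma_\mu=\big\|\chi\,(1/a)[\mu]\big\|_{L^2(D)},\qquad \gamma=\frac{|E|^{1/2}}{16\|\bar a\|_\infty}.
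$$

**Lemma 3.3.** *Let Assumptions 2.1 and 2.2 hold, and let $\mu\ne0$. Then*
$$
\sigma_\mu\ge8\gamma M_\mu(\beta/2)^\mu . \tag{3.1}
$$
*For every $r\in\mathbb N$ there is $K(\mu,r)\ge1$ such that*
$$
\Big\|R[\mu]\sum_{i=1}^rs_i\,g_{iK}\Big\|_V\ge\frac{\sigma_\mu}2\,|s|\qquad\text{for all }K\ge K(\mu,r),\ s\in\mathbb R^r, \tag{3.2}
$$
*where $|s|$ is the Euclidean norm. Under Assumption 2.3 one can take $K(\mu,r)=C_*r\theta^\mu$, with $C_*\ge1$ independent of $\mu$ and $r$.*

This yields a bound on the probability of a small surplus that is uniform in the unperturbed load.

**Proposition 3.4.** *Let Assumptions 2.1 and 2.2 hold. Let $\mu\ne0$, $K\ge K(\mu,r)$, $\varepsilon>0$ and $f_0\in V'$. If*
$$
f=f_0+\varepsilon r^{-1/2}\sum_{i=1}^r\xi_i\,g_{iK}
$$
*with independent standard normal $\xi_i$, then*
$$
\mathbb P\big(c_\mu\le\gamma\varepsilon(\beta/4)^\mu\big)\le2^{-r}.
$$

We call $q>0$ *admissible* for a sequence $(\beta_j)$ in $(0,1)$ if
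$$
\sum_jb_j\beta_j^{-q}<\infty\qquad\text{and}\qquad\operatorname*{ess\,sup}_D\sum_j\cosh\!\big(q\log(4/\beta_j)\big)\,|\varphi_j|<1 . \tag{3.3}
$$
At $q=0$ the second condition reduces to uniform ellipticity.

**Theorem 3.5.** *Let Assumptions 2.1 and 2.2 hold. The following statements are true for both the greedy and the alternating rule.*

*(a) We have $\mathrm{err}_n\to0$ for all $f$ outside a countable union of proper closed subspaces of $V'$. In particular, this holds almost surely under every Gaussian measure with full support in $V'$.*

*(b) If $q$ is admissible for $(\beta_j)$, then almost every $f\in V'$ satisfies $S_q(f)<\infty$ and*
$$
\mathrm{err}_n=O(n^{-q/p}).
$$

*(c) Let also Assumption 2.3 hold, and let $k\in\mathbb N_0$ and $k'>k+1$. If $q$ is admissible for $(\beta_j\theta_j^{-k'})$, then the conclusion of (b) holds for almost every $f\in H^k(D)$.*

The constants in the error bounds depend on $f$. When the geometric means of the $|\varphi_j|$ are comparable to their maxima, we obtain the rate asked for by Cohen and DeVore.

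**Corollary 3.6.** *Let Assumptions 2.1 and 2.2 hold with $\beta_j\ge\kappa b_j$ for some $\kappa>0$. Then there is $s>0$ such that both rules satisfy $\mathrm{err}_n=O(n^{-s})$ for almost every $f\in V'$. If*
$$
\sum_jb_j^p<(\kappa/4)^{1-p},
$$
*one can take $s=1/p-1$.*

There is no logarithmic loss compared with Theorem 1.1, and the coefficients need no spatial regularity. None of $p$, $q$, $\delta$ or $\beta_j$ is known to the algorithm.

**Remark 3.7.** Part (c) also covers standard Gaussian models for the load. Let $\Gamma$ be a Gaussian measure on $V'$ whose Cameron–Martin space contains $H^k_0(D)$, for instance the law of a Matérn field when $k$ is large enough. The element $G$ constructed in the proof of (c) takes values in $H^k_0(D)$. For small $\varepsilon$, the covariance of $\varepsilon G$ is therefore dominated by that of $\Gamma$. Thus $\Gamma$ is the law of $f_0+\varepsilon G$ with an independent Gaussian $f_0$, and the rate in (c) holds $\Gamma$-almost surely.

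## 4 Application

### 4.1 Cosine expansions

We return to Example 2.4. By Corollary 3.6, both rules converge algebraically for every $A<1/\zeta(\alpha)$ and almost every $f\in V'$. Each exponent $s<\alpha-1$ is attained once $A$ is small enough. These are the exponents that Theorem 1.1 provides.

Now let $\alpha>1+1/d$ and consider loads in $H^k(D)$. Here $\beta_j\theta_j^{-k'}$ is a constant multiple of $Aj^{-\alpha-k'/d}$, so the first condition in (3.3) reads
$$
q<\frac{\alpha-1}{\alpha+k'/d}.
$$
The second condition holds for small $q$ by dominated convergence. So the convergence is again algebraic for every $A<1/\zeta(\alpha)$ and almost every $f\in H^k(D)$.

For fixed $q$ in the above range and small $A$, we may take $\delta=\frac12$, and the second sum in (3.3) is $O(A^{1-q})$. Choosing $p$ close to $1/\alpha$ and $k'$ close to $k+1$, we obtain for small $A$ any prescribed exponent
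$$
s<(\alpha-1)\,\frac{\alpha}{\alpha+(k+1)/d}.
$$
For loads in $L^2(D)$, this bound differs from $\alpha-1$ by less than $1/d$.

### 4.2 Large fluctuations

The restriction on $q$ in (3.3) reflects the true behaviour of the algorithms, already for coefficients that are constant in space.

**Theorem 4.1.** *Let $\alpha>1$ and choose $\varsigma\in\{-1,1\}$ with $\varsigma t_0\ge0$. For $0<\delta\le\frac12$ let*
$$
a(y)=1+\varsigma\,\frac{1-\delta}{\zeta(\alpha)}\sum_{j\ge1}j^{-\alpha}y_j .
$$
*There are $s_1,s_2>0$, depending only on $\alpha$ and the nodes, such that for both rules and every $f\ne0$*
$$
C^{-1}n^{-s_2\sqrt\delta}\le\mathrm{err}_n\le Cn^{-s_1\sqrt\delta},\qquad n\ge1,
$$
*with $C$ independent of $n$.*

For the same problems, Theorem 1.1 gives every exponent below $\alpha-1$, regardless of $\delta$. Hence the hypotheses of Theorem 1.1 do not guarantee any fixed fraction of the best $n$-term exponent for either rule. Averaging over the load does not change this.

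### 4.3 Disjoint supports and exceptional loads

Without overlap, the greedy rule can fail for almost every load. The following example has three parameters. It applies to the usual Leja sequences, which start with the two endpoints.

**Proposition 4.2.** *Let $t_1=-t_0$, $D=(0,3)$, $\bar a=1$ and*
$$
\psi_j=\tfrac12\big(\mathbf 1_{(j-1,\,j-1/2)}-\mathbf 1_{(j-1/2,\,j)}\big)\quad(j=1,2,3),\qquad\psi_j=0\quad(j>3).
$$
*Then the greedy rule satisfies $\inf_n\mathrm{err}_n>0$ for all $f$ outside two closed subspaces of $V'$, neither of which contains $f=1$.*

**Example 4.3.** Exceptional loads also occur under the hypotheses of Corollary 3.6. Let $\bar a=1$, let $(b_j)$ be positive, nonincreasing and small in $\ell^p$, and let $B\subset D\setminus E$ be a ball. Put $\psi_j=b_j$ for $j\ne2$ and $\psi_2=b_2\mathbf 1_{D\setminus B}$. For $0\ne v\in C_c^\infty(B)$ and $f=-\operatorname{div}\nabla v$ we have
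$$
u(y)=\frac{v}{1+\sum_{j\ne2}b_jy_j}.
$$
Thus $c_{e_2}=0$, while $c_{ke_1}>0$ for all $k$. The greedy rule selects only multiples of $e_1$, although $u$ depends on $y_3$.

## 5 Perspectives

We have proved the best $n$-term rate for almost every load in $H^{-1}$, the natural data space of (1.1). For smoother loads our exponent is smaller, because high frequencies then carry less weight. We do not know whether this loss is real. Theorem 3.5 also makes no assertion about an individual load such as $f=1$.

For locally supported $\psi_j$, many divided differences of $1/a$ vanish, and our lower bounds give nothing. Proposition 4.2 relies on a symmetry between nodes and coefficients, so it is natural to ask what happens for generic nodes. Scalar quantities of interest and quadrature need a further argument as well, since Proposition 3.4 uses many independent directions in $V$.

## 6 Proofs

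We begin with a standard lower tail bound for Gaussian vectors. It plays the role of Lemma 6.1 in Bauer and Reiß (2008), but allows an arbitrary shift.

**Lemma 6.1.** *Let $H$ be a Hilbert space and $T:\mathbb R^r\to H$ linear, with $\|Ts\|\ge\sigma|s|$ for all $s$ and some $\sigma>0$. If $\xi$ is standard normal in $\mathbb R^r$, then for every $v\in H$*
$$
\mathbb P\big(\|v+T\xi\|\le\sigma\sqrt r/4\big)\le2^{-r}.
$$

*Proof.* Let $s_0$ minimize $\|v+Ts\|$. By orthogonality, $\|v+Ts\|\ge\|T(s-s_0)\|\ge\sigma|s-s_0|$. The event thus confines $\xi$ to a ball of radius $\sqrt r/4$. The density of $\xi$ is at most $(2\pi)^{-r/2}$, and the unit ball has volume at most $(2\pi e/r)^{r/2}$. So the probability is at most $(\sqrt e/4)^r\le2^{-r}$. ∎

We shall use twice that
$$
\prod_{j:\nu_j>0}(|\nu|/\nu_j)^{\nu_j}\le e^{|\nu|}M_\nu, \tag{6.1}
$$
which follows from $k!\le k^k\le e^kk!$.

*Proof of Lemma 3.1.* Let $\mathcal E_\rho$ be the closed Bernstein ellipse with foci $\pm1$ and major semi-axis $J(\rho)$. If a Banach space valued function $v$ is holomorphic near $\mathcal E_\rho$, its Chebyshev coefficients are bounded by $2\rho^{-k}\sup_{\mathcal E_\rho}\|v\|$. The operator $\Delta_k$ annihilates polynomials of degree less than $k$ and has norm $O((1+k)^\lambda)$. Hence for each $\eta>0$ there is $A_\eta\ge1$ with
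$$
\sup_{[-1,1]}\|\Delta_kv\|\le A_\eta(1+k)^\lambda\rho^{-k}\sup_{\mathcal E_\rho}\|v\|,\qquad k\ge1,\ \rho\ge1+\eta. \tag{6.2}
$$

Choose $\eta\in(0,\frac14]$ with $\sum_jJ(w_j)|\varphi_j|\le1-4\eta$, and put $B=e2^\lambda A_\eta/\eta$. Then choose $N$ such that
$$
2\sum_{j>N}w_jb_j\le\eta,\qquad\sum_{j>N}(Bw_jb_j)^r\le\tfrac12 .
$$
Fix $\nu$ and let $\nu'$ be its part with $j>N$. We may suppose that $b_j>0$ whenever $\nu_j>0$, since otherwise $C_\nu=0$. Put $\rho_j=1$ if $\nu_j=0$. If $\nu_j>0$, put
$$
\rho_j=(1+\eta)w_j\quad(j\le N),\qquad\rho_j=2w_j+\frac{\eta\nu_j}{|\nu'|b_j}\quad(j>N).
$$
Since $J((1+\eta)w)\le(1+\eta)J(w)$ and $1\le J(\rho)\le\rho$ for $\rho\ge1$, we have $\sum_jJ(\rho_j)|\varphi_j|\le1-\eta$.

Thus $\operatorname{Re}a(z)\ge\eta\bar a$ whenever $z_j\in\mathcal E_{\rho_j}$ for all $j$. By the Lax–Milgram lemma, $R(z)$ is holomorphic there in the variables with $\nu_j>0$, with a bound independent of $\nu$. We apply (6.2) in each of these variables. Using $1+k\le2^k$ and (6.1) for $j>N$, we get
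$$
w^\nu C_\nu\le C\prod_{j\le N}\Big(A_\eta(1+\nu_j)^\lambda(1+\eta)^{-\nu_j}\Big)\cdot M_{\nu'}(Bwb)^{\nu'} .
$$
The $r$-th power of the finite product is summable over $\nu_1,\ldots,\nu_N$. Since $M_{\nu'}^r\le M_{\nu'}$, the multinomial theorem gives
$$
\sum_{\nu'}\big(M_{\nu'}(Bwb)^{\nu'}\big)^r\le\sum_{m\ge0}\Big(\sum_{j>N}(Bw_jb_j)^r\Big)^m\le2 .
$$
This proves the first claim. The choice $w_j=1$, $r=p$ gives $(C_\nu)\in\ell^p$.

In particular, $\sum_\nu\Delta_\nu u$ converges absolutely and uniformly. Its partial sum over $\{j(\nu)\le N,\ \max_j\nu_j\le k\}$ is the tensor interpolant of $u(y_1,\ldots,y_N,t_0,t_0,\ldots)$. As $k\to\infty$ it tends to this function, by analyticity and the polynomial growth of the Lebesgue constants. That function differs from $u$ by $O(\sum_{j>N}b_j)$, so the series has sum $u$. ∎

*Proof of Lemma 3.2.* Let $\nu\notin\Lambda_n$ and $\Lambda=\Lambda_{m-1}$ with $2\le m\le n$. We claim that $\mathcal N(\Lambda)$ meets $P(\nu)$. If $j(\nu)>j(\Lambda)$, both sets contain $e_{j(\Lambda)+1}$. Otherwise, both contain any minimal element of $\{\mu\le\nu:\mu\notin\Lambda\}$.

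So every greedy step up to step $n$ selects an index whose surplus is at least $\underline c_\nu$. There are at least $\lfloor n/2\rfloor\ge n/3$ such steps, and they select distinct indices. Hence $(n/3)\,\underline c_\nu^{\,p}\le\sum_\mu c_\mu^p$, which is the first claim. By Lemma 3.1,
$$
\mathrm{err}_n\le\sum_{\nu\notin\Lambda_n}c_\nu\le\sum_{\nu\ne0}c_\nu\,\mathbf 1\{\underline c_\nu\le\tau_n\}.
$$
If all $\underline c_\nu$ are positive, the right side tends to zero by dominated convergence. Bounding the indicator by $(\tau_n/\underline c_\nu)^q$ gives the last claim. ∎

*Proof of Lemma 3.3.* The constants $C$ below do not depend on $\mu$, $r$, $K$ or the parameter point. Write $h_\mu=\chi\,(1/a)[\mu]$, so that $\sigma_\mu=\|h_\mu\|_{L^2}$.

*Step 1: the scalar bound.* By (2.1),
$$
(1/a)[\mu]=(-1)^{|\mu|}M_\mu\,\psi^\mu\int_Ua(y)^{-|\mu|-1}\,d\pi_\mu(y).
$$
Since $0<a\le2\bar a$, it follows that $|h_\mu|\ge M_\mu2^{-|\mu|-1}|\varphi^\mu|/\|\bar a\|_\infty$ on $E$. Jensen's inequality and Assumption 2.2 give
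$$
\frac1{|E|}\int_E|\varphi^\mu|^2\,dx\ge\exp\Big(\sum_j\frac{2\mu_j}{|E|}\int_E\log|\varphi_j|\,dx\Big)\ge(\beta^\mu)^2 .
$$
This proves (3.1).

*Step 2: oscillating loads.* Let $H_K$ be the vector field $(\chi\cos(Kx_1),0,\ldots,0)$, so that $\langle g_K,v\rangle=\int H_K\cdot\nabla v$. Define the remainder
$$
Z_K(z)=\nabla R(z)g_K-H_K/a(z).
$$
We allow complex $z$ that differ from some $y\in U$ in finitely many coordinates, with $\sum_j|z_j-y_j|b_j\le\delta/2$. For these $z$ we have $\operatorname{Re}a(z)\ge\delta\bar a/2$ and $|a(z)|\le2\bar a$.

For $v$ in the complexification of $V$, the function $w=R(z)g_K-v$ satisfies
$$
\int a(z)\,|\nabla w|^2=\int a(z)\big(H_K/a(z)-\nabla v\big)\cdot\nabla\bar w .
$$
Taking real parts gives $\|\nabla w\|_{L^2}\le C\|H_K/a(z)-\nabla v\|_{L^2}$, and hence the same bound for $\|Z_K(z)\|_{L^2}$. With $v=K^{-1}h\sin(Kx_1)$ we obtain
$$
\|Z_K(z)\|_{L^2}\le C\big(\|\chi/a(z)-h\|_{L^2}+K^{-1}\|\nabla h\|_{L^2}\big)\qquad\text{for all }h\in H^1_0(D). \tag{6.3}
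$$

*Step 3: proof of (3.2).* Put
$$
\eta_1(K)=\sup_{L\ge K}\|Z_L[\mu]\|_{L^2},\qquad\eta_2(K)=\sup_{L\ge K}\Big|\int h_\mu^2\cos(Lx_1)\,dx\Big| .
$$
Since $H^1_0(D)$ is dense in $L^2(D)$, (6.3) shows that $Z_K(y)\to0$ for each $y\in U$ as $K\to\infty$. A divided difference involves finitely many points, so $\eta_1(K)\to0$. The Riemann–Lebesgue lemma gives $\eta_2(K)\to0$. Choose $K(\mu,r)\ge1$ so that for $K\ge K(\mu,r)$
$$
r\eta_1(K)\le\sigma_\mu/10,\qquad r\eta_2(K)\le\sigma_\mu^2/8 . \tag{6.4}
$$
The product formula for cosines then yields
$$
\Big\|h_\mu\sum_{i=1}^rs_i\cos(iKx_1)\Big\|_{L^2}^2\ge\frac{\sigma_\mu^2}2|s|^2-\eta_2(K)\Big(\sum_i|s_i|\Big)^2\ge\frac38\,\sigma_\mu^2|s|^2 .
$$
Moreover,
$$
\nabla R[\mu]g_{iK}=\big(h_\mu\cos(iKx_1),0,\ldots,0\big)+Z_{iK}[\mu].
$$
So the left side of (3.2) is at least $(\sqrt{3/8}-\frac1{10})\sigma_\mu|s|\ge\sigma_\mu|s|/2$.

*Step 4: Lipschitz coefficients.* Let Assumption 2.3 hold, and let $L_\mu$ be the maximum of $1$ and the numbers $\|\nabla\psi_j\|_\infty/b_j$ with $\mu_j>0$. Around $y\in U$ consider the polydisc with radii $\delta\mu_j/(2|\mu|b_j)$. Its points are allowed in Step 2 and satisfy $\|\nabla a(z)\|_\infty\le CL_\mu$. Taking $h=\chi/a(z)$ in (6.3), we find on this polydisc
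$$
\|\nabla(\chi/a(z))\|_{L^2}+K\|Z_K(z)\|_{L^2}\le CL_\mu .
$$
Both functions are holomorphic in the variables with $\mu_j>0$. Cauchy's estimate, (6.1) and (2.1) give
$$
\|\nabla h_\mu\|_{L^2}+K\|Z_K[\mu]\|_{L^2}\le CL_\mu M_\mu(2eb/\delta)^\mu\le C\theta^\mu\sigma_\mu .
$$
The last inequality uses (3.1), $4e<11$ and the definition of $\theta_j$. Hence $\eta_1(K)\le C\theta^\mu\sigma_\mu/K$. Integration by parts gives
$$
\eta_2(K)\le2\sigma_\mu\|\nabla h_\mu\|_{L^2}/K\le C\theta^\mu\sigma_\mu^2/K .
$$
So (6.4) holds for $K\ge C_*r\theta^\mu$. ∎

*Proof of Proposition 3.4.* We have $u[\mu]=R[\mu]f_0+T\xi$, where $\|Ts\|_V\ge\varepsilon r^{-1/2}\sigma_\mu|s|/2$ by (3.2). Lemma 6.1 shows that $\|u[\mu]\|_V>\varepsilon\sigma_\mu/8$ with probability at least $1-2^{-r}$. On this event, (2.2), (3.1) and $M_\mu\ge1$ give $c_\mu>\gamma\varepsilon(\beta/4)^\mu$. ∎

*Proof of Theorem 3.5.* (a) By Lemma 3.3, the bounded operator $R[\mu]:V'\to V$ is nonzero for each $\mu\neq0$. Its kernel is therefore a proper closed subspace, and it is a null set for every Gaussian measure with full support. Outside these kernels all $c_\mu$ are positive, and Lemma 3.2 applies.

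Parts (b) and (c) use the same construction. Let $(F_m)$ be increasing finite sets with union $\mathcal F\setminus\{0\}$, such that $P(\nu)\subset F_m$ for all $\nu\in F_m$. Suppose that $r_m\in\mathbb N$, $K_m\ge1$ and $\varepsilon_m>0$ satisfy
$$
\sum_m\#F_m\,2^{-r_m}<\infty,\qquad K_m\ge K(\mu,r_m)\ \ (\mu\in F_m),\qquad\sum_m\varepsilon_m^2\max_{i\le r_m}\|g_{iK_m}\|_X^2<\infty . \tag{6.5}
$$
With independent standard normal $\xi_{m,i}$, put
$$
G=\sum_m\varepsilon_mr_m^{-1/2}\sum_{i=1}^{r_m}\xi_{m,i}\,g_{iK_m}.
$$
By the last condition in (6.5), the series converges in the Hilbert space $X$, in mean square and almost surely.

Fix $f_0\in X$ and let $f=f_0+G$. Conditionally on all blocks except the $m$-th, Proposition 3.4 applies to each $\mu\in F_m$. Therefore
$$
\mathbb P\big(c_\mu\le\gamma\varepsilon_m(\beta/4)^\mu\text{ for some }\mu\in F_m\big)\le\#F_m\,2^{-r_m}.
$$
Since $\beta_j<1$ is nonincreasing, we have $(\beta/4)^\mu\ge(\beta/4)^\nu$ for $\mu\in P(\nu)$. By the Borel–Cantelli lemma there is almost surely an $m_0$ such that
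$$
\underline c_\nu\ge\gamma\varepsilon_m(\beta/4)^\nu\qquad\text{for all }m\ge m_0,\ \nu\in F_m . \tag{6.6}
$$
By Lemma 3.2, it remains to choose the parameters so that (6.6) implies $S_q(f)<\infty$.

(b) Put $w_j=(4/\beta_j)^q$. Condition (3.3) is the hypothesis of Lemma 3.1 with $r=1$, so
$$
W:=\sum_\nu w^\nu C_\nu<\infty .
$$
Let $F_m=\{\nu\ne0:j(\nu)\le N_m,\ \max_j\nu_j\le N_m\}$. Here the integers $N_m$ increase to infinity so fast that the nonzero indices outside $F_m$ contribute at most $2^{-m}$ to $W$.

Choose $r_m$ with $\#F_m2^{-r_m}\le2^{-m}$, then $K_m$ as required in (6.5), and let $\varepsilon_m=1/m$. Since $\|g_K\|_{V'}\le\|\chi\|_{L^2}$ for all $K$, (6.5) holds with $X=V'$. For each $\nu$ we use (6.6) with the first $m\ge m_0$ such that $\nu\in F_m$. This gives
$$
S_q(f)\le\gamma^{-q}\|f\|_{V'}\Big(m_0^qW+\sum_{m>m_0}m^q2^{1-m}\Big)<\infty .
$$

(c) For $m\ge3$ take
$$
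r_m=m^2,\quad K_m=2^m,\quad\varepsilon_m=m^{-1}(m^22^m)^{-k-1},\quad F_m=\{\mu\ne0:C_*m^2\theta^\mu\le2^m\}.
$$
These sets increase and exhaust $\mathcal F\setminus\{0\}$. They are closed under taking predecessors, because $\theta_j\ge11$ is nondecreasing. Furthermore,
$$
\#F_m\le\sum_\mu(2^m/\theta^\mu)^t=2^{mt}\prod_j(1-\theta_j^{-t})^{-1},
$$
and the product is finite. Together with Lemma 3.3 and $\|g_K\|_{H^k}\le CK^{k+1}$, this proves (6.5) for $X=H^k(D)$.

Given $\nu$, let $m\ge m_0$ be minimal with $\nu\in F_m$. If $m>m_0$, then $2^m/m^2\le2C_*\theta^\nu$. Since $k'>k+1$,
$$
\varepsilon_m^{-1}=m^{2k+3}2^{m(k+1)}\le C(2^m/m^2)^{k'}\le C'(\theta^\nu)^{k'} .
$$
After enlarging $C'$, the bound $\varepsilon_m^{-1}\le C'(\theta^\nu)^{k'}$ also holds when $m=m_0$. So (6.6) gives $\underline c_\nu^{\,-q}\le C''w^\nu$ with $w_j=(4\theta_j^{k'}/\beta_j)^q$. By admissibility and Lemma 3.1,
$$
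S_q(f)\le C''\|f\|_{V'}\sum_\nu w^\nu C_\nu<\infty . \qquad ∎
$$

*Proof of Corollary 3.6.* For $0<q\le1-p$ we have
$$
b_j\cosh\!\big(q\log(4/\beta_j)\big)\le b_j(4/\beta_j)^q\le(4/\kappa)^{1-p}b_j^p .
$$
This gives the first condition in (3.3). By dominated convergence,
$$
\sum_jb_j\big(\cosh(q\log(4/\beta_j))-1\big)\to0\qquad(q\to0).
$$
Once this sum is below $\delta$, the second condition holds too. Under the smallness assumption, the first display shows that $q=1-p$ is admissible. Now apply Theorem 3.5(b). ∎

*Proof of Theorem 4.1.* Reflecting nodes and parameters if necessary, we may assume $\varsigma=1$ and $t_0\ge0$. We have $b_j=(1-\delta)j^{-\alpha}/\zeta(\alpha)$ and $u(y)=u(0)/a(y)$. Thus $f\neq0$ enters the surpluses and the error only through the factor $\|u(0)\|_V$, which we take to be $1$. Fix $p\in(0,1)$ with $1<\alpha p<2$.

*Upper bound.* Assumption 2.2 holds with $\beta_j=b_j$. Use $\cosh t\le1+t^2e^t$ for $t\ge0$. For $q\le1-p$ this gives
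$$
\sum_jb_j\cosh\!\big(q\log(4/b_j)\big)\le1-\delta+q^2\sum_jb_j(4/b_j)^{1-p}\log^2(4/b_j)\le1-\delta+Cq^2,
$$
with $C$ independent of $\delta\le\frac12$. Hence $q=s_1\sqrt\delta$ is admissible for a small $s_1>0$. By Theorem 3.5(b), $S_q(f)$ is finite for some $f\ne0$, and so for all $f\ne0$. Lemma 3.2 gives the upper bound.

For the lower bound we show that the degree in $y_1$ grows only logarithmically, with a factor independent of $\delta$. Let $n_k$ be the step at which $ke_1$ is selected, if it ever is.

*Step 1: greedy steps.* Since $a\le2$, (2.1) and (2.2) give
$$
c_{e_j}\ge b_j/8\ge\frac{j^{-\alpha}}{16\zeta(\alpha)} . \tag{6.7}
$$
Fix $\rho_0>1$ with $J(\rho_0)<\zeta(\alpha)$. Because $t_0\ge0$, all $z_1\in\mathcal E_{\rho_0}$ satisfy
$$
\operatorname{Re}a(z_1,t_0,t_0,\ldots)\ge1-J(\rho_0)/\zeta(\alpha)>0 .
$$
By (6.2), $c_{ke_1}\le C\rho_0^{-k/2}$ with $C$ independent of $\delta$. At step $n$, some $e_j$ with $j\le n$ is a candidate. If $ke_1$ is selected in a greedy step, comparison with (6.7) therefore gives
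$$
n_k\ge c\,\rho_0^{k/(2\alpha)} \tag{6.8}
$$
for a constant $c>0$.

*Step 2: steps that take the oldest candidate.* Apply Lemma 3.2 to $\nu=e_{j(\Lambda_n)+1}$. With (6.7) we obtain $j(\Lambda_n)+1\ge c_\delta n^{1/(\alpha p)}$. As $\alpha p<2$, it follows that
$$
j(\Lambda_n)^2/n\to\infty . \tag{6.9}
$$
Suppose that $(k+1)e_1$ is selected as an oldest candidate. It first appears in $\mathcal N(\Lambda_{n_k})$. Each $e_i+e_l$ with $i<l\le j(\Lambda_{n_k-1})$ already lies in $\Lambda_{n_k-1}\cup\mathcal N(\Lambda_{n_k-1})$. All these indices must therefore be selected before $(k+1)e_1$. By (6.9) and $n_k\ge k$,
$$
n_{k+1}\ge\binom{j(\Lambda_{n_k-1})}2\ge2n_k \tag{6.10}
$$
for all sufficiently large $k$.

*Step 3: the error.* Put $\varrho=\min(2,\rho_0^{1/(2\alpha)})>1$, which does not depend on $\delta$. Induction with (6.8) and (6.10) gives $n_k\ge c'_\delta\varrho^k$ for both rules. So the degree $k(n)$ of $I_{\Lambda_n}u$ in $y_1$ satisfies
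$$
k(n)\le\frac{\log n}{\log\varrho}+O(1).
$$
Now set $y_j=-1$ for all $j\ge2$. On this line $a=b_1(J(\rho)+y_1)$, where $\rho>1$ is defined by $J(\rho)=1+\delta/b_1$. Since $\cosh t\ge1+t^2/2$,
$$
\log\rho\le\sqrt{2\delta/b_1}\le2\sqrt{\zeta(\alpha)\delta}.
$$
For $k\ge1$, the $k$-th Chebyshev coefficient of $1/(J(\rho)+y_1)$ has modulus $2\rho^{-k}/\sqrt{J(\rho)^2-1}$. Subtracting a polynomial of degree $k(n)$ leaves the coefficient of order $k(n)+1$ unchanged. Every Chebyshev coefficient is at most twice the maximum norm, and hence
$$
\mathrm{err}_n\ge c''_\delta\,\rho^{-k(n)}\ge C^{-1}n^{-s_2\sqrt\delta},\qquad s_2=\frac{2\sqrt{\zeta(\alpha)}}{\log\varrho}. \qquad ∎
$$

*Proof of Proposition 4.2.* Write $f=F'$ with $F\in L^2(0,3)$. Then
$$
\partial_xu(x,y)=\frac{Q(y)-F(x)}{a(x,y)},\qquad Q(y)=\frac{\int_0^3F/a\,dx}{\int_0^31/a\,dx},\qquad\int_0^3\frac{dx}a=\sum_{j=1}^3\frac1{1-y_j^2/4}.
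$$
On the grid $\{t_0,-t_0\}^3$ the denominator of $Q$ is constant. Its numerator is a sum of functions of one parameter each, and $a(x,\cdot)$ depends on only one parameter. So on this grid $\partial_xu(x,\cdot)$ is a sum of functions of at most two parameters. It follows that $c_{e_1+e_2+e_3}=0$ for every $f$.

Suppose that $f$ does not vanish on $(0,\frac12)$, which excludes the first subspace. On this interval $a=1+y_1/2$, so $\partial_xu[ke_1]$ is a constant plus a nonzero multiple of $F$. Hence $c_{ke_1}>0$ for all $k$. At every step some multiple of $e_1$ is a candidate, so the greedy rule never selects $e_1+e_2+e_3$. Consequently each $I_{\Lambda_n}u$ is a sum of functions that depend on at most two of $y_1,y_2,y_3$.

Such functions are annihilated by the mixed difference
$$
\mathcal Dv=\sum_{y\in\{0,1\}^3}(-1)^{3-y_1-y_2-y_3}\,v(y).
$$
Therefore $\mathrm{err}_n\ge\|\mathcal Du\|_V/8$ for all $n$. The second subspace is $\{f:\mathcal Du=0\}$, and it remains to show that it does not contain $f=1$. With $F(x)=x-\frac32$, the values of $Q$ are as follows.

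| $(y_2,y_3)$ | $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ |
|---|---|---|---|---|
| $y_1=0$ | $0$ | $1/20$ | $3/20$ | $2/11$ |
| $y_1=1$ | $-1/20$ | $0$ | $1/11$ | $1/8$ |

The mixed differences of the two rows in $(y_2,y_3)$ are $-1/55$ and $-7/440$. On $(0,\frac12)$ we obtain
$$
\partial_x\mathcal Du=\frac23\Big(-\frac7{440}\Big)+\frac1{55}=\frac1{132}\ne0 . \qquad ∎
$$
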